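\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath,bm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\route}{\mathcal{R}}
\newcommand{\link}{\mathcal{L}}
\newcommand{\phase}{\mathcal{F}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}[1]{\mathrm{diag}(#1)}

\title{Heavy-Traffic Insensitivity of Proportional Fairness\\ without Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a heavily loaded bandwidth sharing network under proportional fairness, the numbers of jobs are believed to follow a product form that depends on the job sizes only through their means. Existing proofs need finite variance, whereas the sizes seen in data networks are heavy tailed. We prove the product form for all completely monotone job size distributions with finite mean. These include the Pareto laws with tail $(1+y)^{-\alpha}$ for every $\alpha>1$. The result concerns the invariant distribution of the network itself, holds in total variation, and has an explicit error bound that is uniform over the job size distributions. No rank condition is placed on the network. We also obtain the limit of the workloads under infinite variance, which shows that the product form survives even though state space collapse fails. The proof rests on an entropy inequality for multidimensional birth--death chains in which the time scales of the coordinates do not appear.
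\end{abstract}

\section{Introduction}

Bandwidth sharing networks \citep{MR} describe file transfers that each occupy several links at the same time. The central allocation rule for these networks is \emph{proportional fairness}. A rule is called insensitive if the steady-state numbers of jobs depend on the job size distributions only through their means. Proportional fairness has this property only in very special topologies \citep{BP}, but it is expected to acquire it in every network as the load approaches capacity.

The evidence comes from diffusion approximations. For exponential job sizes, \citet{KKLW} and \citet{YY12} obtained a reflected Brownian motion with a product form invariant law, and \citet{STZ} and \citet{YY16} proved that the invariant laws of the networks converge to it. \citet{VZZ} extended the diffusion limit to a dense class of phase-type distributions, and found that the second moments cancel in its invariant law. \citet{WMSY} justified the interchange of limits for phase-type sizes. The resulting approximation for the vector $N$ of job counts is
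\begin{equation}\label{eq:approx}
  N\approx\diag{\rho}A^TE_s .
\end{equation}
Here $\rho$ is the vector of loads, $A$ is the link-route matrix, and $E_s$ has independent exponential coordinates whose rates are the spare capacities $s=c-A\rho$.

Insensitivity matters in practice mainly because file sizes are heavy tailed, with estimated tail indices between $1$ and $2$ \citep{CB}. \citet{VZZ} single out infinite variance as the practically relevant case, and note that it lies beyond even a measure-valued extension of their method. In that case there is no Brownian limit, and the stationary workload has infinite mean. Approximation by phase-type laws does not help either, since the available error estimates are not uniform in the law. For general job sizes, the literature offers fluid models \citep{GW,PTFA,FW}, large deviations in monotone networks \citep{JL}, and limits of busy cycles of a single queue \citep{LS}. None of these gives \eqref{eq:approx}.

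This paper proves \eqref{eq:approx} for all job size distributions that are mixtures of exponentials, with no moment assumption beyond a finite mean. Informally, our main result is the following. Put $Q=A^TE_s$. Given $Q$, let the remaining job sizes on the routes $r$ form independent Poisson processes with intensities $Q_r\lambda_r\bar F_r(y)\,dy$, where $\lambda_r$ is the arrival rate and $\bar F_r$ the tail of the job size. Call this law $\pi^F$, and let $P$ be the invariant distribution of the network. If the spare capacities are of order $\eps$, then
\begin{equation}\label{eq:informal}
  \|P-\pi^F\|_{TV}\le\eps^{1/4}\log^C(1/\eps),
\end{equation}
where \emph{$C$ does not depend on the job size distributions}. The mean job counts obey a bound with the same relative error. Convergence in total variation appears to be new even for exponential sizes. If $A$ does not have full row rank, \eqref{eq:approx} can fail \citep{KMW}. The bound \eqref{eq:informal} then holds with another explicit law for $Q$.

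Since \eqref{eq:informal} concerns the whole state, it also determines the workloads. For tail index $\alpha\in(1,2)$ they are of order $\eps^{-1/(\alpha-1)}$. In the limit they are conditionally independent stable variables given the job counts. Workloads and job counts are therefore no longer tied together by state space collapse, the mechanism behind the earlier proofs of \eqref{eq:approx}.

Mixtures of exponentials, also called completely monotone distributions, are a standard model for long-tailed traffic \citep{FeW}. They are a real restriction: the class is not dense, and it excludes for instance Erlang laws and Pareto laws supported away from zero. Infinite-variance laws outside the class remain open. We also treat only the steady state, and prove no process limit.

The argument avoids fluid and diffusion limits. Its main step is Theorem~\ref{thm:entropy}, which holds at every load and for general allocation rules. It bounds the relative entropy of the invariant distribution with respect to an explicit measure $M$ by the logarithm of the total mass of $M$. To prove it, we represent the invariant distribution as the law of the maximizer of a random function on the lattice, and bound the probability of a global maximum by that of a local one. This is a discrete form of the Alexandrov--Bakelman--Pucci argument \citep{Cabre}, related to transport proofs of entropy inequalities \citep{CE}. The representation step is standard in semi-discrete optimal transport \citep{AHA}. What is specific to our problem is a choice of random function for which the generator of the network appears in the exponent and all mean job sizes cancel. Theorem~\ref{thm:mass} then shows that under proportional fairness the mass of $M$ tends to one. This is a static computation, which uses the Lyapunov function of \citet{Mas}. The mixed Poisson law with $Q=A^TE_s$ is known as the invariant law of the related store-and-forward network \citep{Wal,KMW}.

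Section~\ref{sec:model} describes the model, and Section~\ref{sec:dynamics} its dynamics for finite mixtures. Section~\ref{sec:geometry} defines the approximating law. The entropy inequality is proved in Section~\ref{sec:entropy} and evaluated in heavy traffic in Section~\ref{sec:mass}. Section~\ref{sec:invariant} contains the main result, Theorem~\ref{thm:main}, and its consequences.

\section{The network model}\label{sec:model}

We write $|\cdot|$ for the $\ell^1$ norm of a vector and for the total mass of a measure. The total variation distance between probability measures is $\|\mu-\mu'\|=\sup_D|\mu(D)-\mu'(D)|$, and $H(\mu\,|\,\mu')$ is their relative entropy. We use the conventions $0^0=1$ and $0\log0=0$.

\paragraph{Network structure.}
There are routes $r\in\route=\{1,\dots,R\}$ and links $l\in\link=\{1,\dots,L\}$. Link $l$ has capacity $c_l>0$. A unit of service on route $r$ uses $A_{l,r}\ge0$ units of link $l$. The matrix $A$ has no zero column and may have any rank.

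\paragraph{Stochastic assumptions.}
Jobs arrive on route $r$ in a Poisson process of rate $\lambda_r>0$, with i.i.d.\ sizes of distribution $F_r$. All arrival processes and sizes are independent. We assume that $F_r$ is \emph{completely monotone with finite mean}. That is, for a probability measure $\Theta_r$ on $(0,\infty)$,
\begin{equation}\label{eq:cm}
  \bar F_r(y):=1-F_r(y)=\int e^{-y/m}\,\Theta_r(dm),\qquad
  \beta_r:=\int m\,\Theta_r(dm)<\infty .
\end{equation}
Examples are hyperexponential laws, Weibull laws with shape at most one, and Pareto laws $\bar F_r(y)=(1+y/a)^{-\alpha}$ with $\alpha>1$. In the last case $1/m$ has a gamma distribution.

\paragraph{State-space description.}
The state at time $t$ lists, for each route, the remaining sizes of the finitely many jobs present. This is a Markov process. We write $N_r$ for the number of jobs on route $r$, and $W_r$ for the sum of their remaining sizes.

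\paragraph{Traffic load.}
Put $\rho_r=\lambda_r\beta_r$ and $s=c-A\rho$. Let $\link_*\subset\link$ be a set of \emph{bottlenecks}, such that every route uses at least one of them. For a fixed $\kappa\in(0,1)$ and a small $\eps>0$, our heavy-traffic condition is
\begin{equation}\label{eq:ht}
  \rho_r\ge\kappa\ \ (r\in\route),\qquad
  \kappa\eps\le s_l\le\eps/\kappa\ \ (l\in\link_*),\qquad
  s_l\ge\kappa\ \ (l\notin\link_*).
\end{equation}
Throughout, $C$ is a positive constant that depends only on $A$, $c$ and $\kappa$, and may change from line to line. We always take $\eps$ smaller than a threshold that depends only on these data, and we set
\[
  \omega=\log^2(1/\eps).
\]
Thus $e^{-\omega/C}$ is eventually smaller than any given power of $\eps$.

\paragraph{Proportional fairness allocation.}
When the job counts are $n$, route $r$ is served at rate $\Lambda_r(n)$, shared equally among its jobs. The vector $\Lambda(n)$ maximizes $\sum_rn_r\log\Lambda_r$ subject to $\Lambda\ge0$ and $A\Lambda\le c$, and $\Lambda_r(n)=0$ if $n_r=0$. For each $n$, fix Lagrange multipliers $\eta^*=\eta^*(n)\ge0$ and put $q^*=A^T\eta^*$. Then
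\begin{equation}\label{eq:kkt}
  n_r=\Lambda_r(n)q_r^*\quad(r\in\route),\qquad
  \eta^*\cdot(c-A\Lambda(n))=0,\qquad c\cdot\eta^*=|n|,
\end{equation}
where the third identity follows from the first two. We will use the function
\[
  \Psi(n)=\sum_rn_r\log\frac{\Lambda_r(n)}{\rho_r}
\]
of \citet{Mas}. The allocation $(1+\eps/C)\rho$ is feasible, so
\begin{equation}\label{eq:psi-lower}
  \Psi(n)\ge\eps|n|/C .
\end{equation}

\section{System dynamics}\label{sec:dynamics}

Most of the work is done for finite mixtures, with bounds that do not depend on the mixture. Suppose that $\Theta_r$ has finitely many atoms $m_j$, $j\in\phase_r$. The sets $\phase_r$ are disjoint, with union $\phase$, and $r(j)$ denotes the route of $j$. Jobs of \emph{type} $j$ arrive at rate $\bm\lambda_j=\lambda_{r(j)}\Theta_{r(j)}(\{m_j\})$ and have exponential sizes with mean $m_j$. Their load is $\bm\rho_j=\bm\lambda_jm_j$, so that $\sum_{j\in\phase_r}\bm\rho_j=\rho_r$.

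The type counts $x\in\Z_+^\phase$ form an irreducible Markov chain with bounded rates. Write $n_r=\sum_{j\in\phase_r}x_j$ and $\bm\Lambda_j(x)=x_j\Lambda_{r(j)}(n)/n_{r(j)}$, with $0/0=0$. The generator is
\begin{equation}\label{eq:gen}
  Gf(x)=\sum_j\bm\rho_j\,\frac{f(x+e_j)-f(x)}{m_j}
  -\sum_{j:x_j>0}\bm\Lambda_j(x)\,\frac{f(x)-f(x-e_j)}{m_j}.
\end{equation}

This chain is positive recurrent, as in \citet{BM}. Indeed, for $f(x)=\sum_jm_jx_j^2/\bm\rho_j$, the drift $Gf(x)$ differs by a bounded amount from
\[
  2\sum_jx_j\Big(1-\frac{\bm\Lambda_j(x)}{\bm\rho_j}\Big)
  \le-2\sum_jx_j\log\frac{\bm\Lambda_j(x)}{\bm\rho_j}\le-2\Psi(n).
\]
The last step is the log-sum inequality. Foster's criterion now applies, by \eqref{eq:psi-lower}.

Let $\bm P$ be the invariant law of $x$. By lack of memory, the invariant law $P$ of the full state is obtained by drawing $x$ from $\bm P$ and giving each job of type $j$ an independent exponential remaining size with mean $m_j$.

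\section{Geometry of the cone of prices}\label{sec:geometry}

In this section we define the approximating law. We also show that states on which $\Psi$ is small lie close to a cone.

\paragraph{The approximating law.}
Call $\eta\in\R^L$ \emph{admissible} if $\eta\ge0$ and $\eta_l=0$ for $l\notin\link_*$. Define
\[
  \cone=\{A^T\eta:\eta\text{ admissible}\},\qquad
  S(q)=\min\{s\cdot\eta:\eta\text{ admissible},\ A^T\eta=q\}\quad(q\in\cone).
\]
Let $V$ be the linear span of $\cone$ and $d=\dim V$. Integrals over $\cone$, and its boundary $\partial\cone$, are taken in $V$. The vector $q^\circ\in\cone$ given by $q_r^\circ=\sum_{l\in\link_*}A_{l,r}$ has strictly positive coordinates.

By the theorem of \citet{Hof}, the distance from a point to a nonempty polyhedron is at most a constant times the violation of the constraints, where the constant depends only on the constraint matrix. Hence an admissible representation of $q\in\cone$ lies within $C|q-q'|$ of an admissible representation of $q'\in\cone$. With \eqref{eq:ht} this gives
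\begin{equation}\label{eq:S}
  |S(q)-S(q')|\le C\eps|q-q'|,\qquad \eps|q|/C\le S(q)\le C\eps|q| .
\end{equation}

Let $Q$ be a random vector with density proportional to $e^{-S(q)}$ on $\cone$. If the bottleneck rows of $A$ are linearly independent, representations are unique, and
\begin{equation}\label{eq:fullrank}
  Q_r=\sum_{l\in\link_*}A_{l,r}E_l,\qquad
  E_l\text{ independent exponentials with rates }s_l .
\end{equation}
In all cases \eqref{eq:S} shows that $\int_\cone e^{-S}\ge\eps^{-d}/C$, and that $\eps Q$ has density at most $Ce^{-|q|/C}$ on $V$. Each coordinate $q_r$ is a nonzero linear form on $V$. Therefore
\begin{equation}\label{eq:Q}
  \E|Q|^2\le C\eps^{-2},\qquad \E\,Q_r^{-1/2}\le C\sqrt\eps,\qquad
  \pr(|Q|>\omega^2/\eps)\le\eps .
\end{equation}

Define the mixed Poisson law
\begin{equation}\label{eq:pi}
  \pi(n)=\E\prod_r\frac{(\rho_rQ_r)^{n_r}}{n_r!}e^{-\rho_rQ_r},\qquad n\in\Z_+^R .
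\end{equation}
It depends on the traffic only through $\rho$. For any law $\mu$ on $\Z_+^R$, let $\mu^F$ be the law of the state obtained by drawing $N$ from $\mu$ and giving the jobs on route $r$ independent remaining sizes with density $\bar F_r/\beta_r$. Then $\|\mu^F-\mu'^F\|=\|\mu-\mu'\|$, and $\pi^F$ is the law described in the introduction.

\paragraph{Typical states.}
Call $n$ \emph{typical} if $\Psi(n)\le\omega$. Let $p=p(n)\in\cone$ be the bottleneck part of $q^*$, that is, $p_r=\sum_{l\in\link_*}A_{l,r}\eta_l^*$.

\begin{lemma}\label{lem:typical}
If $n$ is typical, then $|n|+|p|\le C\omega/\eps$, and for every $r$,
\begin{equation}\label{eq:typical}
  \big|\sqrt{n_r}-\sqrt{\rho_rq_r^*}\big|\le\sqrt\omega,\qquad
  |n_r/\rho_r-p_r|\le C\omega\sqrt{1+n_r}.
\end{equation}
Moreover, $1/\Lambda_r(n)\le C\omega$ whenever $n_r>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:kkt}, $|n|=s\cdot\eta^*+\rho\cdot q^*$. Hence
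\[
  \Psi(n)=s\cdot\eta^*+\sum_r\Big(n_r\log\frac{n_r}{\rho_rq_r^*}-n_r+\rho_rq_r^*\Big)
  \ge s\cdot\eta^*+\sum_r\big(\sqrt{n_r}-\sqrt{\rho_rq_r^*}\big)^2 .
\]
This gives the first bound in \eqref{eq:typical}, and thus $|n_r-\rho_rq_r^*|\le2\sqrt{\omega n_r}+\omega$. By \eqref{eq:ht} it also gives $|\eta^*|\le C\omega/\eps$ and $|q^*-p|\le C\omega$. The remaining claims follow, using $|n|=c\cdot\eta^*$ and $1/\Lambda_r=q_r^*/n_r$.
\end{proof}

\section{An entropy inequality for the invariant distribution}\label{sec:entropy}

This section uses neither heavy traffic nor proportional fairness. Consider the chain \eqref{eq:gen} for any bounded allocation $\Lambda$ such that $\Lambda_r(n)>0$ exactly when $n_r>0$. Let $Y$ be any random vector with values in $[0,b]^R$, where $b<\infty$. Define
\begin{equation}\label{eq:M}
  M(n)=\sup_{v\in\R^R}\ \E\prod_r\frac{\big(\rho_r(Y_r-v_r)^+\big)^{n_r}}{n_r!}\,
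  e^{-\rho_rY_r+\Lambda_r(n)v_r}.
\end{equation}
At $v=0$ the expectation is a mixed Poisson probability, so $|M|\ge1$. Extend $M$ to the type level by assigning types independently, in proportion to their loads:
\[
  \bm M(x)=M(n)\prod_r\Big(n_r!\prod_{j\in\phase_r}\frac{(\bm\rho_j/\rho_r)^{x_j}}{x_j!}\Big).
\]
The total mass of $\bm M$ is $|M|$.

\begin{theorem}\label{thm:entropy}
Suppose that the chain has an invariant distribution $\bm P$ and that $|M|<\infty$. Then
\[
  H\big(\bm P\,\big|\,\bm M/|M|\big)\le\log|M| .
\]
\end{theorem}

The right side involves neither the number of types nor their means. The bound can be sharp. For a single processor sharing queue, inserting an exponential $Y$ of rate $c-\rho$ in \eqref{eq:M} gives exactly the geometric invariant law. The rest of this section proves the theorem.

\subsection{A random utility}

For $j\in\phase$, let $0<\gamma_{j,1}<\gamma_{j,2}<\cdots$ be the points of a unit rate Poisson process. Take these processes independent of each other and of $Y$. Define
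\[
  U(x)=\sum_jm_j\sum_{i=1}^{x_j}\Big(Y_{r(j)}-\frac{\gamma_{j,i}}{\bm\rho_j}\Big).
\]
A \emph{local maximum} of a function on $\Z_+^\phase$ is a point $x$ at which the function is at least as large as at each neighbour $x\pm e_j\in\Z_+^\phase$.

\begin{lemma}\label{lem:local}
For every $x$ and every real function $f$ defined at $x$ and its neighbours,
\[
  \pr(x\text{ is a local maximum of }U-f)\le e^{Gf(x)}\bm M(x).
\]
\end{lemma}

\begin{proof}
For a unit rate Poisson process, $k\ge1$ and $a,a'\in\R$,
\begin{equation}\label{eq:poisson}
  \pr(\gamma_k\le a,\ \gamma_{k+1}\ge a')\le\frac{(a^+)^k}{k!}e^{-a'} .
\end{equation}
To see this, note that $(\gamma_k,\gamma_{k+1})$ has density $t^{k-1}e^{-t'}/(k-1)!$ on $\{0<t<t'\}$, and drop the constraint $t<t'$. The bound also holds for $k=0$, with the condition on $\gamma_0$ omitted.

Put $u_j^+=(f(x+e_j)-f(x))/m_j$. Put $u_j^-=(f(x)-f(x-e_j))/m_j$ if $x_j>0$, and $u_j^-=0$ otherwise. The point $x$ is a local maximum exactly when, for every $j$,
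\[
  \gamma_{j,x_j}\le\bm\rho_j(Y_{r(j)}-u_j^-)\quad(\text{if }x_j>0),\qquad
  \gamma_{j,x_j+1}\ge\bm\rho_j(Y_{r(j)}-u_j^+).
\]
Given $Y$, these conditions are independent over $j$. By \eqref{eq:poisson}, their probability is at most
\begin{equation}\label{eq:local}
  \E\prod_j\frac{\big(\bm\rho_j(Y_{r(j)}-u_j^-)^+\big)^{x_j}}{x_j!}\,
  e^{-\bm\rho_jY_{r(j)}+\bm\rho_ju_j^+}.
\end{equation}
Let $v_r=\sum_{j\in\phase_r}x_ju_j^-/n_r$. By \eqref{eq:gen},
\[
  \sum_j\bm\rho_ju_j^+=Gf(x)+\sum_r\Lambda_r(n)v_r .
\]
By the inequality of arithmetic and geometric means,
\[
  \prod_{j\in\phase_r}\big((Y_r-u_j^-)^+\big)^{x_j}\le\big((Y_r-v_r)^+\big)^{n_r}.
\]
Insert both in \eqref{eq:local}. Since $v$ is not random, the result is at most $e^{Gf(x)}\bm M(x)$.
\end{proof}

\subsection{A potential for the invariant distribution}

We now choose $f$ so that the maximizer of $U-f$ has law $\bm P$. This is first done on finite boxes.

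\begin{lemma}\label{lem:potential}
There is a function $f$ on $\Z_+^\phase$ with $f(0)=0$ such that, for all $x$ and $j$,
\[
  f(x+e_j)-f(x)\le bm_j,\qquad \bm P(x)\le e^{Gf(x)}\bm M(x).
\]
\end{lemma}

\begin{proof}
By irreducibility, $\bm P$ is strictly positive. Let $\Omega_k=\{0,\dots,k\}^\phase$ and $\bm P_k=\bm P(\cdot\,|\,\Omega_k)$. For $f\in\R^{\Omega_k}$ put
\[
  \Gamma(f)=\E\max_{x\in\Omega_k}\big(U(x)-f(x)\big)+\sum_{x\in\Omega_k}\bm P_k(x)f(x).
\]
This function is continuous, and is unchanged when a constant is added to $f$. If $\min f=0$, then $\Gamma(f)\ge\E\min_{\Omega_k}U+(\min\bm P_k)(\max f)$. So $\Gamma$ has a minimizer $f_k$, which we normalize by $f_k(0)=0$.

For $x\ne x'$ and given $Y$, the difference $U(x)-U(x')$ is a nonconstant affine function of finitely many $\gamma_{j,i}$, which have a joint density. Hence the maximizer of $U-f_k$ is almost surely unique. Differentiating $\Gamma$ at $f_k$ in the coordinate $x$, by dominated convergence, gives
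\begin{equation}\label{eq:argmax}
  \pr(x\text{ maximizes }U-f_k\text{ on }\Omega_k)=\bm P_k(x)\ge\bm P(x).
\end{equation}

Fix $x$ and take $k>\max_jx_j$. Lemma~\ref{lem:local} and \eqref{eq:argmax} give $\bm P(x)\le e^{Gf_k(x)}\bm M(x)$. Next let $D=U(x+e_j)-U(x)$ and $a_k=f_k(x+e_j)-f_k(x)$. Applying \eqref{eq:argmax} at $x$ and at $x+e_j$, we get
\[
  \pr(D\le a_k)\ge\bm P(x)>0,\qquad \pr(D\ge a_k)\ge\bm P(x+e_j)>0 .
\]
The first inequality bounds $a_k$ from below, uniformly in $k$. The second gives $a_k\le bm_j$, because $D\le bm_j$. A subsequence of $(f_k)$ therefore converges pointwise, and its limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We have to show that $\E_{\bm P}\log(\bm P/\bm M)\le0$. Lemma~\ref{lem:potential} gives $\log(\bm P/\bm M)\le Gf$. As $f$ may be unbounded, we truncate before using stationarity.

Put $f_0(x)=b\sum_jm_jx_j$ and $g=f_0-f$, so that $g\ge0$. The function $Gf_0=b\sum_j(\bm\rho_j-\bm\Lambda_j)$ is bounded. It has mean zero under $\bm P$: balancing the flow across the cut $\{x_j\le i\}$ and summing over $i$ gives $\E_{\bm P}\bm\Lambda_j=\bm\rho_j$.

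For $t>0$ we have $G(g\wedge t)\le1_{\{g\le t\}}Gg$. The left side is bounded and has mean zero, so $\E_{\bm P}[Gg;\,g\le t]\ge0$. Consequently,
\[
  \E_{\bm P}\big[\log(\bm P/\bm M);\,g\le t\big]\le\E_{\bm P}[Gf_0;\,g\le t]\longrightarrow0
  \qquad(t\to\infty).
\]
The negative part of $\log(\bm P/\bm M)$ is at most $\bm M/\bm P$, which is $\bm P$-integrable. Monotone convergence, applied to the positive and negative parts, completes the proof.
\end{proof}

\section{Heavy-traffic estimates}\label{sec:mass}

We return to proportional fairness and condition \eqref{eq:ht}. Put $b=\omega^2/\eps$ and $\cone_b=\{q\in\cone:|q|\le b\}$. From now on, $Y$ has the law of $Q$ conditioned on $\cone_b$, and $M$ is given by \eqref{eq:M}. Let $\pi_b$ be the law \eqref{eq:pi} with $Y$ in place of $Q$. Then
\begin{equation}\label{eq:pib}
  M\ge\pi_b,\qquad \|\pi_b-\pi\|\le\eps .
\end{equation}

\begin{theorem}\label{thm:mass}
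Under \eqref{eq:ht},
\[
  |M|\le1+\omega^C\sqrt\eps,\qquad
  \sum_{n:\Psi(n)>\omega}M(n)e^{\Psi(n)/3}\le\eps .
\]
\end{theorem}

The proof is given at the end of the section. Call a typical state \emph{interior} if $p(n)$ has distance more than $\omega^2/\sqrt\eps$ from $\partial\cone$. Call the other typical states \emph{boundary states}. We show that the supremum in \eqref{eq:M} gains almost nothing at interior states, and that all other states carry little mass.

\subsection{An integral representation}

Let $\varphi(t)=t^+e^{1-t}$. This function is unimodal, with maximum $\varphi(1)=1$. For $q\in\cone$ put
\begin{equation}\label{eq:J}
  J_n(q)=S(q)-q\cdot(\Lambda(n)-\rho)
  =\min\{\eta\cdot(c-A\Lambda(n)):\eta\text{ admissible},\ A^T\eta=q\}.
\end{equation}
The capacity constraints give $J_n\ge0$. Rearranging the factors in \eqref{eq:M}, we obtain
\[
  M(n)=w(n)\sup_vI_n(v),\qquad \pi_b(n)=w(n)I_n(0),
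\]
where
\begin{align}
  I_n(v)&=\int_{\cone_b}e^{-J_n(q)}\prod_{r:n_r>0}
  \varphi\Big(\frac{\Lambda_r(n)(q_r-v_r)}{n_r}\Big)^{n_r}dq,\label{eq:I}\\
  w(n)&=\frac{e^{-\Psi(n)}}{\int_{\cone_b}e^{-S}}\prod_r\frac{n_r^{n_r}e^{-n_r}}{n_r!}
  \ \le\ C\eps^de^{-\Psi(n)}\prod_r(1+n_r)^{-1/2}.\label{eq:w}
\end{align}
Every factor of the integrand in \eqref{eq:I} is at most one, and $\cone_b$ has volume at most $Cb^d$.

\subsection{Interior states}

\begin{lemma}\label{lem:interior}
At an interior state all $n_r$ are positive, and
\[
  M(n)\le\Big(1+C\omega^2\sum_r(1+n_r)^{-1/2}\Big)\pi_b(n).
\]
\end{lemma}

\begin{proof}
We have $p-tq^\circ\in\cone\subset\R_+^R$ when $t|q^\circ|=\omega^2/\sqrt\eps$. Hence $q_r^*\ge p_r\ge\omega^2/(C\sqrt\eps)$ for every $r$. By \eqref{eq:typical}, $\Lambda_r/\rho_r=n_r/(\rho_rq_r^*)$ tends to one as $\eps\to0$, uniformly over interior states. In particular $n_r\ge\eps^{-1/2}$, and no link outside $\link_*$ is saturated. So $\eta^*$ is admissible, $q^*=p$, and $J_n(p)=0$ by \eqref{eq:kkt} and \eqref{eq:J}. If both $q$ and $2p-q$ lie in $\cone$, then \eqref{eq:S} gives
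\begin{equation}\label{eq:Jsmall}
  J_n(q)\le J_n(q)+J_n(2p-q)-2J_n(p)=S(q)+S(2p-q)-2S(p)\le C\eps|q-p| .
\end{equation}

Put $\delta=\omega^2\sum_rn_r^{-1/2}$. It tends to zero uniformly, and $\delta\ge\omega\sqrt\eps/C$ by Lemma~\ref{lem:typical}. Let $\sigma_r=\sqrt{n_r}/\Lambda_r$, so that $1/C\le\sigma_r\le C\sqrt{\omega/\eps}$. With $t_r=(q_r-v_r-p_r)/\sigma_r$, the factor of route $r$ in \eqref{eq:I} equals $\varphi(1+t_r/\sqrt{n_r})^{n_r}$. By Taylor's formula, this is within a factor $1\pm C\delta$ of $e^{-t_r^2/2}$ if $|t_r|\le\sqrt\omega$. By unimodality, it is at most $2e^{-\omega/2}$ otherwise. Define
\[
  \mathcal I=\int_V\exp\Big(-\sum_r\frac{q_r^2}{2\sigma_r^2}\Big)dq\ \ge1/C .
\]
The integral of this centered Gaussian function over any translate of $V$ is at most $\mathcal I$, by orthogonal decomposition in the inner product $\sum_rq_rq_r'/\sigma_r^2$. Therefore, for all $v$,
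\[
  I_n(v)\le(1+C\delta)\mathcal I+Cb^de^{-\omega/2}\le(1+C\delta)\mathcal I .
\]

For a lower bound take $v=0$, and restrict the integral to $\{q\in V:\sum_rt_r^2\le\omega\}$. This set is symmetric about $p$ and has radius at most $C\omega/\sqrt\eps$, so it is contained in $\cone_b$. On it $J_n\le C\delta$, by \eqref{eq:Jsmall}. The fraction of the Gaussian mass outside it is $\pr(\chi_d^2>\omega)\le\eps$. Thus $I_n(0)\ge(1-C\delta)\mathcal I$, and the lemma follows.
\end{proof}

\subsection{Boundary states}

Near the boundary the job counts may have very different orders of magnitude, and some routes may be empty. We deal with this by using the least populated routes as coordinates on $V$.

\begin{lemma}\label{lem:boundary}
The sum of $M(n)$ over the boundary states is at most $\omega^C\sqrt\eps$.
\end{lemma}

\begin{proof}
Given a typical $n$, go through the routes in increasing order of $n_r$, breaking ties by index. Keep a route if its coordinate $q_r$, as a linear form on $V$, is linearly independent of those already kept. This produces a set $B=B(n)$ of $d$ routes such that $q_B=(q_i)_{i\in B}$ is a coordinate system on $V$. For $r\notin B$,
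\begin{equation}\label{eq:basis}
  q_r=\sum_{i\in B}a_{r,i}q_i\quad(q\in V),\qquad a_{r,i}=0\ \text{ if }n_i>n_r .
\end{equation}
The coefficients depend only on $V$ and $B$. Apply \eqref{eq:basis} to $q=p$ and use \eqref{eq:typical}:
\[
  \Big|n_r-\rho_r\sum_{i\in B}a_{r,i}n_i/\rho_i\Big|\le C\omega\sqrt{1+n_r}\qquad(r\notin B).
\]
Fix $B$ and $n_B$. Any two values $k,k'$ of $n_r$ that obey this inequality satisfy $|\sqrt{1+k}-\sqrt{1+k'}|\le C\omega$. So the sum of $(1+n_r)^{-1/2}$ over all such values is at most $C\omega$. By \eqref{eq:w}, summing over the typical states with the given $B$ and $n_B$,
\begin{equation}\label{eq:fibre}
  \sum w(n)\le\omega^C\eps^d\prod_{i\in B}(1+n_i)^{-1/2}.
\end{equation}
We also need a one-dimensional integral. For typical $n$ and $n_r>0$, Stirling's formula and Lemma~\ref{lem:typical} give
\begin{equation}\label{eq:onedim}
  \int_\R\varphi(\Lambda_rt/n_r)^{n_r}dt=\frac{n_r!\,e^{n_r}}{\Lambda_r\,n_r^{n_r}}
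  \le C\omega\sqrt{n_r}.
\end{equation}

\emph{States with no empty route.} In \eqref{eq:I}, keep only the factors of the routes in $B$, and integrate in the coordinates $q_B$. By \eqref{eq:onedim}, $\sup_vI_n(v)\le\omega^C\prod_{i\in B}\sqrt{n_i}$. By \eqref{eq:fibre}, each pair $(B,n_B)$ contributes at most $\omega^C\eps^d$.

The set $\partial\cone$ lies in finitely many hyperplanes of $V$. By Lemma~\ref{lem:typical}, at a boundary state the vector $(n_i/\rho_i)_{i\in B}$ has norm at most $C\omega/\eps$, and lies within $C\omega^2/\sqrt\eps$ of the image of one of these hyperplanes in $\R^B$. This leaves at most $\omega^C\eps^{-d+1/2}$ values of $n_B$. The total contribution is at most $\omega^C\sqrt\eps$.

\emph{States with an empty route.} Let $B_0=\{i\in B:n_i=0\}$ and $d_0=|B_0|$. The first route examined is always kept, so $d_0\ge1$. Define $h\in V$ by $h_i=q_i^\circ$ on $B_0$ and $h_i=0$ on $B\setminus B_0$. There are only finitely many such vectors $h$. By \eqref{eq:basis}, $h_r=q_r^\circ>0$ for every empty route $r$.

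Remove from the integrand of \eqref{eq:I} the factors of the routes in $B\setminus B_0$, which are constant in the direction $h$. We claim that the rest has integral at most $\omega^C/\sqrt\eps$ along each segment of $\cone_b$ parallel to $h$. There are two cases.
\begin{enumerate}
\item Some route with $n_r>0$ has $h_r\ne0$. Then $r\notin B$, so its factor has not been removed. The claim follows from \eqref{eq:onedim} and $n_r\le C\omega/\eps$.
\item The vector $h$ vanishes on all nonempty routes. Then $h\cdot(\rho-\Lambda(n))=\sum_{r:n_r=0}\rho_rq_r^\circ\ge1/C$. By \eqref{eq:S} and \eqref{eq:J}, $J_n$ increases along the segment with slope at least $1/C$. Since $J_n\ge0$, the integral of $e^{-J_n}$ along it is at most $C$.
\end{enumerate}
Now integrate first in the direction $h$, then over the other $d_0-1$ directions in which $q_{B\setminus B_0}$ is constant, and finally over $q_{B\setminus B_0}$ using \eqref{eq:onedim}. This gives
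\[
  \sup_vI_n(v)\le\omega^C\eps^{-1/2}\,b^{d_0-1}\prod_{i\in B\setminus B_0}\sqrt{n_i}.
\]
By \eqref{eq:fibre}, each pair $(B,n_B)$ contributes at most $\omega^C\eps^{d-d_0+1/2}$. For given $B$ and $B_0$ there are at most $(C\omega/\eps)^{d-d_0}$ values of $n_B$. The total is again at most $\omega^C\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
By \eqref{eq:I} and \eqref{eq:w}, $M(n)\le\omega^Ce^{-\Psi(n)}$ for all $n$. With \eqref{eq:psi-lower},
\[
  \sum_{n:\Psi(n)>\omega}M(n)e^{\Psi(n)/3}
  \le\omega^Ce^{-\omega/3}\sum_ne^{-\eps|n|/C}
  \le\omega^Ce^{-\omega/3}\eps^{-R}\le\eps .
\]
This is the second assertion, and it also bounds the mass of the states that are not typical. Lemma~\ref{lem:boundary} covers the boundary states.

A Poisson variable $\xi$ with mean $t$ has $\E(1+\xi)^{-1}\le1/t$. By Jensen's inequality and \eqref{eq:Q},
\[
  \sum_n\pi_b(n)(1+n_r)^{-1/2}\le\E(\rho_rY_r)^{-1/2}\le C\sqrt\eps .
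\]
So by Lemma~\ref{lem:interior}, the interior states have mass at most $1+C\omega^2\sqrt\eps$.
\end{proof}

\section{The invariant distribution: uniform insensitivity}\label{sec:invariant}

We can now state the main result. Recall the definitions of $Q$ and $\pi^F$ from Section~\ref{sec:geometry}.

\begin{theorem}\label{thm:main}
There are constants $C$ and $\eps_0>0$, depending only on $A$, $c$ and $\kappa$, with the following property. Let the job size distributions satisfy \eqref{eq:cm}, and let \eqref{eq:ht} hold with $\eps\le\eps_0$. Then the network under proportional fairness has a unique invariant distribution $P$, and
\begin{align}
  \|P-\pi^F\|&\le\eps^{1/4}\log^C(1/\eps),\label{eq:tv}\\
  \eps\,\big|\E_PN_r-\rho_r\E Q_r\big|&\le\eps^{1/4}\log^C(1/\eps),\qquad r\in\route.\label{eq:mean}
\end{align}
\end{theorem}

In particular, changing the job size distributions within the class \eqref{eq:cm}, at fixed loads, moves the law of $N$ by at most twice the bound in \eqref{eq:tv}. We first treat finite mixtures and then pass to the limit.

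\subsection{Finite mixtures}

Let $\hat M=M/|M|$. Give each job of type $j$ an independent exponential remaining size with mean $m_j$. This operation turns $\bm P$ into $P$. It turns $\bm M/|M|$ into $\hat M^F$, because
\[
  \sum_{j\in\phase_r}\frac{\bm\rho_j}{\rho_r}\,\frac{e^{-y/m_j}}{m_j}=\frac{\bar F_r(y)}{\beta_r}.
\]
Relative entropy does not increase under a Markov kernel. Theorems~\ref{thm:entropy} and~\ref{thm:mass} therefore give
\begin{equation}\label{eq:H}
  H(P\,|\,\hat M^F)\le\log|M|\le\omega^C\sqrt\eps
\end{equation}
for every finite mixture.

\subsection{General mixtures}

\begin{lemma}\label{lem:limit}
Under the assumptions of Theorem~\ref{thm:main}, the network has a unique invariant distribution $P$, and it satisfies \eqref{eq:H}.
\end{lemma}

\begin{proof}
In this proof $\eps$ is fixed. Take an increasing sequence of finite partitions of $(0,\infty)$ that generates the Borel sets. For $m$ with law $\Theta_r$, let $m^k$ be its conditional expectation given the $k$th partition. Let $F_r^k$ be the finite mixture whose mixing law is that of $m^k$. It has mean $\beta_r$, so the loads and the measure $M$ do not depend on $k$. Since $m^k\to m$ almost surely, the densities and the tails of $F_r^k$ converge pointwise. By Scheff\'e's lemma,
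\begin{equation}\label{eq:scheffe}
  \|F_r^k-F_r\|\to0,\qquad \|\hat M^{F^k}-\hat M^F\|\to0 .
\end{equation}

Let $P_k$ be the invariant distribution of the $k$th network, and let $D_z$ be the set of states with $|W|\le z$. By \eqref{eq:scheffe}, $\sup_k\hat M^{F^k}(D_z^c)\to0$ as $z\to\infty$. Combining \eqref{eq:H} with the standard bound $\mu(D)\log(1/\mu'(D))\le H(\mu\,|\,\mu')+\log2$, we get
\begin{equation}\label{eq:tight}
  \delta(z):=\sup_kP_k(D_z^c)\to0\qquad(z\to\infty).
\end{equation}

Start the $k$th network empty, and let $\tau_k$ be the end of its first busy period. Let $\nu_k$ and $\nu_k^T$ be the expected occupation measures of the state during $[0,\tau_k)$ and $[0,\tau_k\wedge T)$. Then $|\nu_k|=\E\tau_k<\infty$ and $P_k=\nu_k/|\nu_k|$. Define $\tau$, $\nu$ and $\nu^T$ in the same way for the original network. By \eqref{eq:scheffe}, the inputs on $[0,T]$ can be coupled to agree with probability tending to one. Hence $\nu_k^T\to\nu^T$ in total variation for each $T$.

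A nonempty network saturates some link, so it removes work at a rate of at least some $c_0>0$. From a state in $D_z$, it empties if there is no arrival for a time $z/c_0$. By repeated trials, the expected time still to be spent in $D_z$ before $\tau_k$ is, from any state, at most
\[
  t_z=1/|\lambda|+(z/c_0)e^{|\lambda|z/c_0}.
\]
Choosing $z_0$ with $\delta(z_0)\le1/2$ gives $|\nu_k|\le K:=2t_{z_0}$ for all $k$. Then, for every $z$,
\[
  |\nu_k|-|\nu_k^T|\le\nu_k(D_z^c)+t_z\pr(\tau_k>T)\le K\delta(z)+Kt_z/T .
\]
By \eqref{eq:tight}, the left side tends to zero as $T\to\infty$, uniformly in $k$. It follows that $\E\tau=|\nu|\le K$ and that $\nu_k\to\nu$ in total variation. Thus $P=\nu/|\nu|$ is invariant and $P_k\to P$. Relative entropy is jointly lower semicontinuous, so $P$ satisfies \eqref{eq:H}.

For uniqueness, it suffices to show that the empty state is reached almost surely from every state. Given the past arrivals and departures, the jobs that arrived after time zero and are still present have independent remaining sizes with strictly positive densities. Hence $\nu$ is equivalent to Lebesgue measure on each set $\{N=n\}$, $n\ne0$. Since $\tau<\infty$ almost surely, the network empties almost surely from Lebesgue-almost every state. Now start from any state. By \eqref{eq:kkt}, each job is served at rate at least $1/(C|N(t)|)$, and $|N(t)|$ grows at most linearly. So the initial jobs leave almost surely. On the event that they have left by time $t$, the remaining sizes at time $t$ have an absolutely continuous law. The network therefore empties almost surely.
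\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:limit} and Pinsker's inequality, $\|P-\hat M^F\|\le\omega^C\eps^{1/4}$. By \eqref{eq:pib}, $\hat M\ge\pi_b/|M|$, and so
\[
  \|\hat M-\pi\|\le|M|-1+\eps\le\omega^C\sqrt\eps .
\]
This proves \eqref{eq:tv}.

For the means, let $\xi=\frac13\Psi(N)1_{\{\Psi(N)>\omega\}}$. The variational inequality for relative entropy and Theorem~\ref{thm:mass} give
\[
  \E_P\xi\le H(P\,|\,\hat M^F)+\log\E_{\hat M}e^\xi\le\omega^C\sqrt\eps .
\]
By \eqref{eq:psi-lower}, $\E_P[\eps|N|;\Psi(N)>\omega]\le\omega^C\sqrt\eps$. Under $\pi$, the event $\{\Psi(N)>\omega\}$ has probability at most $2\eps$, by \eqref{eq:pib} and Theorem~\ref{thm:mass}. So $\E_\pi[\eps|N|;\Psi(N)>\omega]\le C\sqrt\eps$, by \eqref{eq:Q} and the Cauchy--Schwarz inequality. On typical states $\eps|N|\le C\omega$, so their contributions to the two means differ by at most $C\omega\|P-\pi^F\|$. This proves \eqref{eq:mean}.
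\end{proof}

\subsection{Product form and workloads}

Consider a sequence of networks, indexed by $k$, with the same $A$, $c$ and $\link_*$, and with job sizes satisfying \eqref{eq:cm}. Assume that $\rho^k\to\rho>0$, that $ks_l^k\to\theta_l\in(0,\infty)$ for $l\in\link_*$, and that the other links have positive limiting spare capacity. Let $N^k$ and $W^k$ be the stationary job counts and workloads. Let $\hat Q$ be defined as $Q$, with $\theta$ in place of $s$.

\begin{corollary}\label{cor:product}
We have $N^k/k\Rightarrow\diag{\rho}\hat Q$, with convergence of the means. The job size distributions may depend arbitrarily on $k$. If the bottleneck rows of $A$ are linearly independent, then $\hat Q_r=\sum_{l\in\link_*}A_{l,r}E_l$, where the $E_l$ are independent exponentials with rates $\theta_l$.
\end{corollary}

\begin{proof}
The vector $Q^k/k$ has the law of $Q$ with $ks^k$ in place of $s$. By \eqref{eq:S} and dominated convergence, it converges to $\hat Q$ in distribution, together with its mean. Now apply Theorem~\ref{thm:main} with $\eps=1/k$, the law of large numbers for Poisson variables, and \eqref{eq:fullrank}.
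\end{proof}

This is \eqref{eq:approx}. In the full rank case, Little's law shows that the mean response time on route $r$ is asymptotic to $\beta_r\sum_{l\in\link_*}A_{l,r}/s_l$.

The workloads behave differently. The next result is a network version of the Mittag-Leffler limit of \citet{BC} for a single queue.

\begin{corollary}\label{cor:work}
Suppose in addition that $F_r$ does not depend on $k$, and that $\bar F_r(y)\sim b_ry^{-\alpha_r}$ as $y\to\infty$, with $b_r>0$ and $1<\alpha_r<2$. Put $a_r=\rho_rb_r\Gamma(2-\alpha_r)/(\beta_r(\alpha_r-1))$, where $\Gamma$ is the gamma function. Then for all $t,z\in\R_+^R$,
\[
  \E\exp\Big(-\sum_r\Big(t_r\frac{N_r^k}{k}+z_r\frac{W_r^k}{k^{1/(\alpha_r-1)}}\Big)\Big)
  \longrightarrow
  \E\exp\Big(-\sum_r\hat Q_r\big(\rho_rt_r+a_rz_r^{\alpha_r-1}\big)\Big).
\]
If the bottleneck rows of $A$ are linearly independent, the limit equals
\[
  \prod_{l\in\link_*}\frac{\theta_l}{\theta_l+\sum_rA_{l,r}\big(\rho_rt_r+a_rz_r^{\alpha_r-1}\big)}.
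\]
\end{corollary}

\begin{proof}
By \eqref{eq:tv} we may compute the left side under $\pi^F$. Put $z_r^k=z_rk^{-1/(\alpha_r-1)}$. By the Laplace functional of a Poisson process, the left side then equals
\[
  \E\exp\Big(-\sum_r\frac{Q_r^k}{k}\,\frac{\rho_r^k}{\beta_r}\,
  k\int_0^\infty\big(1-e^{-t_r/k-z_r^ky}\big)\bar F_r(y)\,dy\Big).
\]
As $z\downarrow0$, we have $\int_0^\infty(1-e^{-zy})\bar F_r(y)\,dy\sim b_r\Gamma(2-\alpha_r)z^{\alpha_r-1}/(\alpha_r-1)$. So the coefficient of $Q_r^k/k$ tends to $\rho_rt_r+a_rz_r^{\alpha_r-1}$. The claim follows from $Q^k/k\Rightarrow\hat Q$.
\end{proof}

Thus, given the limiting job counts, the limiting workloads are independent, nondegenerate, positive stable variables with indices $\alpha_r-1$. Their scale and their law depend on the tails of the job sizes, while the limiting law of the job counts depends only on the loads.

\end{document}
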